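\documentclass[reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical decay on trees of finite cone type]{Critical decay and absolutely continuous spectrum\\ for trees of finite cone type}
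\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider decaying perturbations of Jacobi matrices on trees of finite cone type. For each spectral band, we determine exactly which nonincreasing sequences $v_n$ guarantee that potentials with $|V(x)|\le v_{|x|}$ preserve the absolutely continuous spectrum. The condition is $\sum v_n^2<\infty$ if the harmonic measure of the tree is independent of the energy, and $\sum n^{1/2}v_n^2<\infty$ otherwise. The critical exponent, which is $1/2$ on regular trees, is thus $3/4$ on the non-regular trees of Keller, Lenz and Warzel and on a large class of periodic trees. In particular, arbitrarily small potentials can destroy all of the absolutely continuous spectrum, which answers a question of Keller, and Denisov's $\ell^2$ theorem does not extend to these trees.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned here with the stability of absolutely continuous spectrum on trees, under potentials about which nothing is known except a bound on their size. The answer turns out to depend on whether waves of different energies travel along the same branches.

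On the half-line, square summable potentials preserve the absolutely continuous spectrum of the free Jacobi matrix \cite{DK,KS}, while random potentials of size $n^{-1/2}$ destroy it \cite{KLS}. Denisov \cite{Den} carried the first result over to the binary tree, where it suffices that $\sum_n2^{-n}\sum_{|x|=n}V(x)^2<\infty$; see \cite{Ku} for higher order versions. Radial potentials reduce to the half-line, so the critical decay on a regular tree is $|x|^{-1/2}$. Together with Remling's theorem \cite{Re}, the same reduction shows that absolutely continuous spectrum is rare on radial trees \cite{BF}.

The known results for non-regular trees point to greater stability. Keller, Lenz and Warzel studied trees generated by a primitive substitution matrix with positive diagonal. When such a tree is not regular, its absolutely continuous spectrum survives small potentials that depend only on the generation and the label of a vertex. It also survives all such potentials that tend to zero, however slowly \cite[Theorems 2 and 3]{KLW1}, and small independent random potentials \cite{KLW2}. They asked whether the symmetry assumption is necessary \cite[Remark (b) after Theorem 2]{KLW1}. Keller \cite[Question 6]{Ke} asked whether any class of arbitrarily small potentials destroys the absolutely continuous spectrum of a non-regular tree operator.

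We answer both questions and find the exact threshold. The following is a consequence of our results. A tree is \emph{biregular} if the degree is constant on each of its two parity classes.

\begin{theorem}\label{adj}
Let $H$ be the adjacency matrix of a non-regular tree from \cite{KLW1}, or of the universal cover of a finite connected graph with all degrees at least $3$. In the second case, assume the cover is not biregular.\\
$(i)$ If $V(x)=O(|x|^{-\alpha})$ with $\alpha>3/4$, then $\sigma_{\rm ac}(H+V)=\sigma_{\rm ac}(H)$.\\
$(ii)$ For every $\eps>0$ there is $V$ with $|V(x)|\le\eps(1+|x|)^{-3/4}$ and $\sigma_{\rm ac}(H+V)=\emptyset$.\\
$(iii)$ There is $V$ with $\sum_n\max_{|x|=n}|V(x)|^p<\infty$ for all $p>1$ and $\sigma_{\rm ac}(H+V)=\emptyset$.
\end{theorem}

The general statement requires some terminology. On a tree with root $o$, let $|x|$ be the distance from $x$ to $o$. We write $y\leftarrow x$ if $y$ is a child of $x$, and $x\le y$ if $x$ lies on the path from $o$ to $y$. A Jacobi matrix $H$ has a real diagonal entry $b_x$ at each vertex and an entry $a_y>0$ on the edge from $y$ to its parent. All potentials are real and bounded.

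\begin{definition}
Take a finite strongly connected directed multigraph, with vertex set $\cA$ and edge set $\cE\ne\emptyset$, and numbers $b_j\in\R$ and $a_e>0$ for $j\in\cA$, $e\in\cE$. Let $\cE_j$ be the set of edges leaving $j$, and let $t(e)$ be the endpoint of $e$. We say $H$ is of \emph{finite cone type} if the vertices $x\neq o$ carry labels in $\cA$ with the following property. If $x$ has label $j$, then $b_x=b_j$ and $x$ has exactly one child $y$ for each $e\in\cE_j$, with label $t(e)$ and $a_y=a_e$. The root may have any finite nonzero number of children.
\end{definition}

The operators of \cite{Ke,KLW1} are of this kind and have a loop at every label. So are the periodic Jacobi matrices of Avni, Breuer and Simon \cite{ABS} on trees with degrees at least $3$; there the labels are the directed edges of the base graph. From now on $H$ is of finite cone type.

For $z\in\C_+$, let $G_x(z)=\langle\delta_x,(H+V-z)^{-1}\delta_x\rangle$. Let $\Gamma_x(z)$ be the same quantity for the restriction of $H+V$ to the subtree $\{y\ge x\}$. Then $G_o=\Gamma_o$, and the resolvent identity gives (see \cite[Section 3]{KLW1})
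\begin{gather}
1/\Gamma_x=b_x+V(x)-z-S_x,\qquad S_x=\sum_{y\leftarrow x}a_y^2\Gamma_y,\label{rec}\\
G_y=\Gamma_y+a_y^2\Gamma_y^2G_x\qquad(y\leftarrow x).\label{full}
\end{gather}
When $V=0$ we write $g_x,s_x$ for $\Gamma_x,S_x$. For $x\ne o$, the function $g_x=g_j$ depends only on the label $j$ of $x$.

The $g_j$ solve a polynomial system whose Jacobian is nonzero for large $z$, so they are algebraic functions (compare \cite[Section 6]{ABS}). Hence there is a finite set $F\subset\R$ such that all $g_x$ continue analytically, without zeros, across $\R\setminus F$. By \eqref{rec} and strong connectivity, we may enlarge $F$ so that on each component of $\R\setminus F$ either all $\im g_x$ are positive or all vanish identically. We call the components of the first kind \emph{bands}. By \eqref{full}, $H$ has purely absolutely continuous spectrum filling each band, and no spectrum in the other components.

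For $E$ in a band, put
\begin{equation}\label{p}
p_y(E)=\frac{a_y^2\im g_y}{\im s_x}=\frac{a_y^2|g_x|^2\im g_y}{\im g_x}\quad(y\leftarrow x),
\qquad \nu_E(x)=\prod_{o<y\le x}p_y(E).
\end{equation}
Since $\sum_{y\leftarrow x}p_y=1$, the weights $\nu_E$ form a probability measure on each generation. They describe the harmonic measure at energy $E$. For $|y|\ge2$, the function $p_y=p_e$ depends only on the edge $e\in\cE$ that produces $y$.

\begin{definition}
A band $I$ is \emph{rigid} if every $p_e$ is constant on $I$, and \emph{dispersive} otherwise. We set $\kappa(I)=0$ in the first case and $\kappa(I)=1/2$ in the second.
\end{definition}

Given $v_n\ge0$ with $v_n\to0$, let $\cV(v)$ be the set of potentials with $|V(x)|\le v_{|x|}$. In the product topology it is a compact metrizable space, and \emph{generic} refers to a dense $G_\delta$ subset. Let $\mu_V'$ be the density of the absolutely continuous part of the spectral measure of $H+V$ and $\delta_o$. Our main result is

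\begin{theorem}\label{main}
Let $I$ be a band and let $v_n$ be nonincreasing with $v_n\to0$.\\
$(i)$ If $\sum n^{\kappa(I)}v_n^2<\infty$, then $\log\mu_V'\in L^1_{\rm loc}(I)$ for every $V\in\cV(v)$.\\
$(ii)$ If $\sum n^{\kappa(I)}v_n^2=\infty$, then $H+V$ has purely singular continuous spectrum in $I$ for generic $V\in\cV(v)$.
\end{theorem}

\begin{remark}
By Weyl's theorem, the spectrum of $H+V$ contains the bands and is countable outside them. Taking $v_n=\eps(n+1)^{-1/2}$, we see that for \emph{every} $H$ of finite cone type there are arbitrarily small potentials with $\sigma_{\rm ac}(H+V)=\emptyset$. This answers Keller's question.
\end{remark}

\begin{remark}
Here is the reason for the factor $n^{1/2}$. In a dispersive band, the labels along a $\nu_E$-typical path of length $n$ determine $E$ up to an error $n^{-1/2}$. Near a given vertex of generation $n$, the potential therefore has to reflect only a window of energies of that width. A resonant layer of thickness $n^{1/2}$ and height $n^{-1/2}$ does this.
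\end{remark}

Rigid bands are exceptional:

\begin{theorem}\label{class}
$(i)$ Suppose there is a loop at every label. If $b_j$ and $\sum_{e\in\cE_j}a_e^2$ are both independent of $j$, then all bands are rigid. Otherwise all bands are dispersive.\\
$(ii)$ Let $H$ be a periodic Jacobi matrix on a tree with degrees $d_u\ge3$ and edge weights $a_{uv}$. If $H$ has a rigid band, then $a_{uv}^2(d_u-2)(d_v-2)$ and $b_u+b_v$ are both independent of the edge $uv$.
\end{theorem}

\begin{example}
On the Cayley tree of the free group on two generators, give the two kinds of edges weights $a$ and $a'$, and let $b=0$. The critical exponent is $1/2$ if $a=a'$, and $3/4$ as soon as $a\ne a'$.
\end{example}

\begin{proof}[Proof of Theorem \ref{adj}]
By Theorem \ref{class}, all bands are dispersive. Thus $(i)$ and $(ii)$ follow from Theorem \ref{main}. For $(iii)$, let $v_n=1/k$ if $k^2\le n<(k+1)^2$ and $k$ is a power of $2$, and let $v_n=0$ otherwise. Then $\sum v_n^p<\infty$ for all $p>1$. This sequence is not monotone, but it satisfies the hypothesis of Theorem \ref{generic} below.
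\end{proof}

Section 2 proves part $(i)$ of Theorem \ref{main} and Section 3 proves part $(ii)$. Theorem \ref{class} is proved in Section 4. The letters $c,C$ denote positive constants that may change from line to line.

\section{The Proof of Stability}

As in Denisov's proof \cite{Den}, we use the concavity of the logarithm to pass to an average over rays. The new difficulty is that the averaging measure depends on the energy. We handle it by moving the energy into $\C_+$, to a height that depends on the generation.

Fix $J=[E_1,E_2]\subset I$, and let $\chi(z)=c(z-E_1)^3(E_2-z)^3$ be normalized by $\int_J\chi=1$. For $f$ analytic near $J$, write $f^*(z)=\ol{f(\bar z)}$. Extend $p_y$, and with it $\nu$, to complex energies, and define $\lambda_x$, by
\[
p_y(z)=a_y^2\,\frac{g_y-g_y^*}{s_x-s_x^*},\qquad\lambda_x(z)=\frac{g_x}{g_x^*}.
\]
Choose $\eta_0\in(0,1)$ so small that on the rectangle
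\[
\Omega=\{z=E+i\eta:E\in J,\ 0\le\eta\le\eta_0\}
\]
the imaginary parts of $g_x$, $s_x$, $-g_x^*$ and $-s_x^*$ are at least $c$. On $J$ we have $p_y\ge c$ and $|\lambda_x|=1$, and $p_y'$ is real. Hence, on $\Omega$,
\begin{equation}\label{pz}
|p_y(z)-p_y(E)|\le C\eta,\qquad|p_y(z)|\le(1+C\eta^2)p_y(E),\qquad|\lambda_x(z)|\le1+C\eta.
\end{equation}

If $V$ has finite support, \eqref{rec} shows that all $\Gamma_x$ continue analytically across $I$, with $\im\Gamma_x>0$ there. The estimate we need is

\begin{proposition}\label{sumrule}
Under the hypothesis of Theorem \ref{main}$(i)$, there is $C$ such that $\int_J\chi\log\im\Gamma_o\,dE\ge-C$ for all finitely supported $V\in\cV(v)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
The spectral measures of the truncations of $V$ converge weakly to that of $V$. The functional $\mu\mapsto\int_J\chi\log\mu'\,dE$ is weakly upper semicontinuous \cite[Corollary 5.3]{KS}. So $\int_J\chi\log\mu_V'\,dE>-\infty$, and $J$ is arbitrary.
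\end{proof}

For the rest of this section, $V\in\cV(v)$ has finite support. On $\Omega$ define
\[
X_x=\frac{\Gamma_x-g_x^*}{g_x-g_x^*},\qquad
\tau_x=\frac{V(x)}{s_x-s_x^*},\qquad
Y_x=\frac{S_x-V(x)-s_x^*}{s_x-s_x^*}=\sum_{y\leftarrow x}p_yX_y-\tau_x.
\]
The numerators and denominators of $X_x$ and $Y_x$ have imaginary part at least $c$. We define $\log X_x$ and $\log Y_x$ as the differences of their principal logarithms. Then
\[
\Xi_x=\sum_{y\leftarrow x}p_y\log X_y-\log Y_x-\tau_x
\]
is analytic near $\Omega$, and it is zero for all but finitely many $x$.

Both $g_x$ and $g_x^*$ satisfy \eqref{rec} with $V=0$. Subtracting, we get
\begin{equation}\label{diff}
\Gamma_x-g_x=(S_x-V(x)-s_x)\Gamma_xg_x,\qquad
\Gamma_x-g_x^*=(S_x-V(x)-s_x^*)\Gamma_xg_x^*.
\end{equation}
Since also $g_x-g_x^*=(s_x-s_x^*)g_xg_x^*$, it follows that
\begin{equation}\label{XY}
X_x=Y_x\,\Gamma_x/g_x,\qquad1-1/X_x=\lambda_x(1-1/Y_x).
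\end{equation}

\begin{lemma}\label{jensen}
For $E\in J$,
\[
\log\frac{\im\Gamma_o}{\im g_o}\ge-\log4+2\sum_x\nu_E(x)\re\Xi_x(E).
\]
\end{lemma}

\begin{proof}
Let $h_x=\im\Gamma_x/\im g_x$ and $T_x=h_x/|X_x|^2$. The imaginary part of \eqref{rec} gives $h_x=|\Gamma_x/g_x|^2\sum p_yh_y$. By \eqref{XY}, this says $T_x=|Y_x|^{-2}\sum p_yh_y$. As $\tau_x(E)$ is purely imaginary, Jensen's inequality yields
\[
\log T_x\ge\sum_{y\leftarrow x}p_y\log T_y+2\re\Xi_x.
\]
Iterate this, using $T_x=1$ for large $|x|$. Finally, $\re X_o>1/2$, so $h_o\ge T_o/4$.
\end{proof}

\begin{lemma}\label{xi}
There are $c_0,C>0$ such that for $z=E+i\eta\in\Omega$ with $\eta>0$:\\
$(i)$ $|\Xi_x(z)|\le Cv_{|x|}^2\eta^{-3}$ for all $x$.\\
$(ii)$ If $v_N\le c_0\eta$, then
\[
\sum_{N\le|x|<2N}\nu_E(x)|\Xi_x(z)|\le Cv_N^2(N\eta^{-1}+\eta^{-2}).
\]
\end{lemma}

\begin{proof}
Let $|x|\ge N$ and $\delta=v_N/\eta$. On the subtree at $x$, the resolvent applied to $\delta_x$ has squared norm $\im\Gamma_x/\eta$, and similarly for $V=0$. So the resolvent identity gives
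\[
|\Gamma_x-g_x|^2\le\delta^2\im\Gamma_x\im g_x.
\]
If $\delta\le c_0$ with $c_0$ small, then $X_x$, $Y_x$ and $X_y$, for $y\leftarrow x$, are all $1+O(\delta)$. Put $\Delta_x=\sum_{y,y'\leftarrow x}|X_y-X_{y'}|^2$. Since $\sum p_y(z)=1$, Taylor expansion about $\sum p_yX_y$ gives
\begin{equation}\label{taylor}
|\Xi_x|\le C(\Delta_x+v_N\delta).
\end{equation}
With $N=|x|$, this proves $(i)$ when $v_{|x|}\le c_0\eta$. In the opposite case, use $|\Gamma_y|\le1/\eta$ to get $|\Xi_x|\le C/\eta\le Cv_{|x|}^2\eta^{-3}$.

For $(ii)$, let $f(X)=|1-1/X|^2$. Near $X=1$, this function is uniformly convex and has gradient $O(|X-1|)$. By \eqref{pz},
\[
Y_x-\sum p_y(E)X_y=\sum\bigl(p_y(z)-p_y(E)\bigr)(X_y-1)-\tau_x=O(v_N).
\]
Using \eqref{XY}, \eqref{pz} and $\eta\delta^2=v_N\delta$, we obtain
\[
f(X_x)=|\lambda_x|^2f(Y_x)\le\sum_{y\leftarrow x}p_y(E)f(X_y)-c\Delta_x+Cv_N\delta.
\]
Multiply by $\nu_E(x)$ and sum over $N\le|x|<2N$. The terms containing $f$ telescope, leaving
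\[
\sum_{N\le|x|<2N}\nu_E(x)\Delta_x\le C\delta^2+CNv_N\delta.
\]
Together with \eqref{taylor}, this is $(ii)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sumrule}]
By Lemma \ref{jensen}, it suffices to bound $\sum_x|K_x|$, where
\[
K_x=\int_J\chi(E)\nu_E(x)\Xi_x(E)\,dE.
\]
For any $\eta\le\eta_0$, we may replace $J$ by the other three sides of the rectangle of height $\eta$ above it. On the vertical sides $|\chi(z)|\le C(\im z)^3$, which cancels the singular factor in Lemma \ref{xi}$(i)$.

If $I$ is rigid, take $\eta=\eta_0$. Then $|\nu_z(x)|\le C\nu_E(x)$, since only the first factor of $\nu_z(x)$ can depend on $z$. Lemma \ref{xi}$(i)$ gives $\sum|K_x|\le C\sum v_n^2$.

If $I$ is dispersive, consider $N\le|x|<2N$ with $N$ a power of $2$, and take $\eta=\eta_0N^{-1/2}$. By \eqref{pz}, we again have $|\nu_z(x)|\le C\nu_E(x)$ on the contour. The vertical sides contribute at most $CNv_N^2$ to the sum over these $x$. Since $v$ is nonincreasing, the sum of $N^{3/2}v_N^2$ over powers of $2$ is finite. In particular, $v_N\le c_0\eta$ for large $N$. For such $N$, Lemma \ref{xi}$(ii)$ bounds the contribution of the top side by $CN^{3/2}v_N^2$. The finitely many remaining generations are covered by Lemma \ref{xi}$(i)$.
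\end{proof}

\section{The Proof of Instability}

We will show that a potential placed arbitrarily far from the root can change the boundary values of $\Gamma_o$ by a definite amount. Baire's theorem then rules out absolutely continuous spectrum generically. This use of category goes back to Simon \cite{Si} and Avila and Damanik \cite{AD}.

Let $u_k=\min\{v_n:k^2\le n<(k+1)^2\}$. Put $\rho_k=1$ if $I$ is dispersive and $\rho_k=1/k$ if $I$ is rigid. In place of monotonicity, we assume only that
\begin{equation}\label{div}
\sum_{k\ge1}\rho_k\min(ku_k,\theta)^2=\infty\quad\text{for every }\theta>0.
\end{equation}

\begin{theorem}\label{generic}
If \eqref{div} holds, then $H+V$ has purely singular continuous spectrum in $I$ for generic $V\in\cV(v)$.
\end{theorem}

This implies Theorem \ref{main}$(ii)$. Indeed, the hypothesis there gives $\sum\rho_k(ku_k)^2=\infty$, which yields \eqref{div} at once if $I$ is dispersive or if $ku_k<\theta$ for large $k$. If $I$ is rigid and $ku_k\ge\theta$ for infinitely many $k$, then for each such $k$ the indices in $[k/2,k]$ contribute at least $c\theta^2$ to \eqref{div}.

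Consider the Markov chain on $\cE$ that moves from $e'$ to $e\in\cE_{t(e')}$ with probability $p_e(E)$. It is irreducible, and its stationary distribution $\pi(E)\in\R^\cE$ is real analytic on $I$. For $e\in\cE_j$ we have $p_e=\pi_e/\sum_{e'\in\cE_j}\pi_{e'}$, so $\pi$ is nonconstant if $I$ is dispersive. Call a compact interval $J\subset I$ \emph{good} if $I$ is rigid, or if some component of $\pi'$ has no zero on $J$. The interiors of the good intervals cover $I$ up to a discrete set.

Let $U$ be a potential supported in $\{|x|<N\}$, where $N\ge1$. In this section $g_x$, $s_x$, $\lambda_x$, $p_y$ and $\nu_E$ refer to $H+U$. The first three are unchanged for $|x|\ge N$, and $p_y$ is unchanged for $|y|>N$. Given a further potential $W$ of finite support, let $\Gamma_x$ refer to $H+U+W$, and put
\[
w_x(E)=\frac{\Gamma_x(E)-g_x(E)}{\Gamma_x(E)-\ol{g_x(E)}},\qquad E\in I.
\]
Note that $|w_x|<1$.

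\begin{proposition}\label{mirror}
Assume \eqref{div}. Let $J$ be good, and let $J_0$ be a compact interval in its interior. There is $c_*>0$ with the following property. For every $N$ and $U$ as above, there is a random $W\in\cV(v)$, supported in a fixed finite subset of $\{|x|\ge N\}$, such that $\E|w_o(E)|\ge c_*$ for all $E\in J_0$.
\end{proposition}

We first deduce the theorem from this.

\begin{proof}[Proof of Theorem \ref{generic}]
Give the measurable functions on $I$ the metric of convergence in measure. For $\eta>0$, the map $V\mapsto\Gamma_o(\cdot+i\eta;V)$ is continuous on $\cV(v)$. So $V\mapsto\Gamma_o(\cdot+i0;V)$ is a pointwise limit of continuous maps, and its points of continuity form a dense $G_\delta$.

Let $V$ be such a point, and suppose that $\im\Gamma_o(E+i0;V)>0$ on a set $A\subset I$ of positive measure. We may assume $A\subset J_0$, with $J_0$ as in Proposition \ref{mirror}. Let $U_N$ be the truncation of $V$ to $\{|x|<N\}$. By the proposition and Fubini's theorem, there is $W_N$ with $U_N+W_N\in\cV(v)$ and $\int_A|w_o|\,dE\ge c_*|A|$. However, $U_N$ and $U_N+W_N$ both converge to $V$. By continuity at $V$, the corresponding functions $w_o$ tend to zero in measure on $A$. They are bounded by $1$, so this is a contradiction.

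Thus $\Gamma_o(E+i0;V)$ is real for almost every $E\in I$. By \eqref{rec} the same holds for every $\Gamma_x$, and by \eqref{full} for every $G_x$. Hence $H+V$ has no absolutely continuous spectrum in $I$.

The potentials with no eigenvalue in a given compact subset of $I$ form a $G_\delta$ by \cite[Theorem 1.1]{Si}. This set is dense because it contains all potentials of finite support, for which every $G_x$ is analytic across $I$. Exhausting $I$ by compact sets completes the proof.
\end{proof}

The proof of Proposition \ref{mirror} rests on three lemmas. The first compares the tree with an average of one-dimensional problems. The function $\gamma$ in its proof comes from the hyperbolic approach of Froese, Hasler and Spitzer \cite{FHS}.

For $E\in I$, define
\[
\varphi_x(E)=2\sum_{x'\le x}\arg g_{x'}(E),\qquad t_x=\frac{W(x)}{\im s_x},\qquad
N_x=\frac i2\begin{pmatrix}-1&e^{i\varphi_x}\\-e^{-i\varphi_x}&1\end{pmatrix},
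\]
with $\arg g_{x'}\in(0,\pi)$. Choose $m$ so that $W(x)=0$ for $|x|\ge m$. For $|y|=m$, form the product, ordered starting from the root,
\[
P_y=\prod_{x<y}(1+t_xN_x)=\begin{pmatrix}A_y&B_y\\\ol{B_y}&\ol{A_y}\end{pmatrix}\in SU(1,1).
\]

\begin{lemma}\label{convex}
With both sums taken over $|y|=m$,
\[
\frac{|w_o|^2}{1-|w_o|^2}\le\sum\nu_E(y)|B_y|^2,\qquad
\Bigl|w_o-\sum\nu_E(y)B_y/\ol{A_y}\Bigr|\le8\sum\nu_E(y)|B_y|^2.
\]
\end{lemma}

\begin{proof}
On $\C_+$, let
\[
\psi(\zeta)=\frac{\zeta-i}{\zeta+i},\qquad
\gamma(\zeta)=\frac{|\zeta-i|^2}{\im\zeta}=\frac{4|\psi|^2}{1-|\psi|^2}.
\]
At $\zeta=\xi+i\eta$, the Hessian of $\gamma$ has determinant $4\eta^{-4}$ and trace $2(1+\xi^2+\eta^2)\eta^{-3}$. Its smaller eigenvalue is at least their quotient, and so at least $2|\zeta+i|^{-3}$. Since $|\psi''|=4|\zeta+i|^{-3}$, the function
\[
f_\omega=2\gamma-\re(\omega\psi)
\]
is convex whenever $|\omega|=1$. Every automorphism $M$ of $\C_+$ is an affine map followed by a rotation about $i$, and such a rotation only changes $\omega$. Therefore every $f_\omega\circ M$ is convex as well.

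Put $\zeta_x=(\Gamma_x-\re g_x)/\im g_x$, so that $w_x=\psi(\zeta_x)$. The identities \eqref{diff}, with $W$ in place of $V$, give
\[
\zeta_x=M_x\Bigl(\sum_{y\leftarrow x}p_y\zeta_y\Bigr),\qquad\text{where }\ \psi(M_x\zeta)=\lambda_x\psi(\zeta-t_x).
\]
For $|y|=m$ we have $\zeta_y=i$. Let $M^y$ be the composition of the $M_x$, $x<y$. Applying Jensen's inequality once in each generation, we get
\begin{equation}\label{order}
f_\omega(\zeta_o)\le\sum\nu_E(y)f_\omega(M^yi).
\end{equation}
In the coordinate $\psi$, the translation $\zeta\mapsto\zeta-t$ has the matrix $1+\frac{it}2\left(\begin{smallmatrix}-1&1\\-1&1\end{smallmatrix}\right)$. Moving all rotations $\lambda_x$ to the right shows that $\psi(M^yi)=B_y/\ol{A_y}$, and so $\gamma(M^yi)=4|B_y|^2$.

The first claim follows by adding \eqref{order} for $\omega=1$ and $\omega=-1$. The second follows by dropping $2\gamma(\zeta_o)\ge0$ from \eqref{order} and optimizing over $\omega$.
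\end{proof}

\begin{remark}
Theorem \ref{adj}$(iii)$ fails for $p=1$. If $\sum v_n<\infty$, then $|B_y|\le\exp\sum|t_x|$ is bounded, locally uniformly in $E$. By the first inequality, with $U=0$, the spectral densities of all truncations of $V\in\cV(v)$ are locally uniformly bounded below on $I$. Hence so is $\mu_V'$.
\end{remark}

\begin{lemma}\label{product}
Let $P=P_1\cdots P_n$, where $P_k=\prod_l(1+t_{kl}N_{kl})$ are finite ordered products and the $N_{kl}$ are fixed $2\times2$ matrices of norm at most $1$. Let the $t_{kl}$ be real random variables of mean zero, such that the families $(t_{kl})_l$ are independent and $\sum_l\|t_{kl}\|_\infty\le\vartheta\le1$. Put
\[
L_k=\sum_lt_{kl}N_{kl},\qquad D_k=\sum_{l,l'}|\E\,t_{kl}t_{kl'}|,\qquad D=\sum_kD_k.
\]
Then, with an absolute constant $C$,
\[
\E\|P-1\|^2+\E\Bigl\|P-1-\sum_kL_k\Bigr\|\le C(D+\vartheta^2)e^{CD}.
\]
\end{lemma}

\begin{proof}
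Write $\|\cdot\|_2$ for the root mean square of the Hilbert--Schmidt norm. Let $L_k^{<l}$ be the part of the sum $L_k$ before $l$, and $P_k^{>l}$ the part of the product $P_k$ after $l$. Then
\[
R_k:=P_k-1-L_k=\sum_lL_k^{<l}\,t_{kl}N_{kl}\,P_k^{>l}.
\]
We have $\|P_k^{>l}\|\le e$ and $\|L_k^{<l}\|_2\le C\sqrt{D_k}$. So $\|R_k\|_2\le C\vartheta\sqrt{D_k}$ and $\|P_k-1\|_2\le C\sqrt{D_k}$. The same argument gives $\|P_k^{>l}-1\|_2\le C\sqrt{D_k}$.

Now write $P_k^{>l}=1+(P_k^{>l}-1)$ in the formula for $R_k$. The first part has expectation $O(D_k)$ by the definition of $D_k$, and the second by the Cauchy--Schwarz inequality. Thus $\|\E R_k\|\le CD_k$, and $\E P_kP_k^*=1+O(D_k)$. It follows that $\Pi_k=P_1\cdots P_k$ satisfies $\|\Pi_k\|_2\le Ce^{CD}$. Finally,
\begin{align*}
\Pi_j-1&=\sum_{k\le j}\Pi_{k-1}(P_k-\E P_k)+\sum_{k\le j}\Pi_{k-1}\E R_k,\\
P-1-\sum L_k&=\sum(\Pi_{k-1}-1)L_k+\sum\Pi_{k-1}(R_k-\E R_k)+\sum\Pi_{k-1}\E R_k.
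\end{align*}
On the right side of each line, every sum but the last has orthogonal terms. The first line gives $\|\Pi_j-1\|_2\le C\sqrt D\,e^{CD}$. The second then has $\|\cdot\|_2$ norm at most $C(D+\vartheta\sqrt D)e^{CD}$.
\end{proof}

The third lemma is needed only for rigid bands. Let $\chi$ and $\Omega$ be associated with $J$ as in Section 2.

\begin{lemma}\label{decay}
If $I$ is rigid and $|x|\ge N$, then for $n\ge0$,
\[
\sum_{y\ge x,\ |y|=|x|+n}\frac{\nu(y)}{\nu(x)}\Bigl|\int_J\chi\,e^{i(\varphi_y-\varphi_x)}\,dE\Bigr|\le C(1+n)^{-4}.
\]
Here $\nu(y)/\nu(x)$ does not depend on the energy.
\end{lemma}

\begin{proof}
Let $e$ lead from $j$ to $k$. By \eqref{p} and analytic continuation, the constant $p_e$ equals $a_e^2g_jg_j^*(g_k-g_k^*)/(g_j-g_j^*)$ on $\Omega$. Hence
\[
p_e|\lambda_j(z)|=a_e^2|g_j|^2\,\frac{|g_k-g_k^*|}{|g_j-g_j^*|}.
\]
The last factor telescopes along paths. By \eqref{rec}, we also have
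\[
\sum_{e\in\cE_j}a_e^2|g_j|^2\im g_{t(e)}=\im g_j-\eta|g_j|^2\le(1-c\eta)\im g_j.
\]
Therefore
\[
\sum_y\frac{\nu(y)}{\nu(x)}\prod_{x<x'\le y}|\lambda_{x'}(z)|\le Ce^{-c\eta n}.
\]
On $J$, the product of these $\lambda_{x'}$ is $e^{i(\varphi_y-\varphi_x)}$. Replace $J$ by the other three sides of $\Omega$, and use $|\chi|\le C\eta^3$ on the vertical sides.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mirror}]
The constants below are independent of $U$, $N$ and $\theta$. Only the starting index $k_0>N$ depends on $U$ and $N$.

\emph{Step 1: grouping the vertices.} For $|y|\ge N$, let $\mathbf n(y)\in\R^\cE$ count the edges of each kind on the path to $y$ after generation $N$. Under $\nu_E$, these edges follow the Markov chain described above. Its Poisson equation has a solution that is bounded uniformly for $E\in J$. So $\mathbf n(y)-(|y|-N)\pi(E)$ is a martingale with bounded increments, plus a bounded term. By Chebyshev's inequality, for $k\ge k_0$ and $E\in J$,
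\begin{equation}\label{cheb}
\nu_E\bigl\{y:|y|=k^2,\ |\mathbf n(y)-k^2\pi(E)|\le C_1k\bigr\}\ge\tfrac12.
\end{equation}

Tile $\R^\cE$ by half-open cubes $Q$ of side $k$. Let $\cB_{k,Q}$ be the set of $x$ with $k^2\le|x|<(k+1)^2$ whose ancestor $y$ in generation $k^2$ has $\mathbf n(y)\in Q$. A ball of radius $C_1k$ meets a bounded number of cubes. By \eqref{cheb}, for each $E\in J$ there is a cube $Q(E)$ with
\begin{equation}\label{cube}
\sum_{x\in\cB_{k,Q(E)}}\nu_E(x)\ge ck,\qquad\dist\bigl(k^2\pi(E),Q(E)\bigr)\le C_1k.
\end{equation}

The function $\varphi_x$ is the sum of $2\sum_e\mathbf n_e(x)\arg g_{t(e)}$ and one of finitely many smooth functions determined by $U$ and $N$. For $x,x'\in\cB_{k,Q}$ we have $|\mathbf n(x)-\mathbf n(x')|\le Ck$. After increasing $k_0$, it follows that
\begin{equation}\label{phase}
\Bigl|\frac d{dE}(\varphi_x-\varphi_{x'})\Bigr|\le C_2k\quad\text{on }J,\qquad x,x'\in\cB_{k,Q}.
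\end{equation}

\emph{Step 2: the potential.} Let $\theta>0$ be small. By \eqref{div}, we can choose $k_1$ and $0\le\eps_k\le\min(u_k,\theta/k)$, for $k_0\le k\le k_1$, such that
\[
\sum_k\beta_k=\theta^2,\qquad\text{where }\ \beta_k=\rho_k(k\eps_k)^2.
\]
Define
\[
W(x)=\eps_k\cos\bigl(\omega_{k,Q}-\varphi_x(E_{k,Q})\bigr),\qquad x\in\cB_{k,Q},
\]
and $W=0$ elsewhere. All the $\omega_{k,Q}$ and $E_{k,Q}$ are independent random variables, and $\omega_{k,Q}$ is uniform on $[0,2\pi)$. If $I$ is rigid, $E_{k,Q}$ has density $\chi$ on $J$. If $I$ is dispersive, $E_{k,Q}$ is uniform on
\[
J_{k,Q}=\bigl\{E'\in J:\dist(k^2\pi(E'),Q)\le(C_1+1)k\bigr\};
\]
should this set have measure zero, we put $W=0$ on $\cB_{k,Q}$. Clearly $W\in\cV(v)$.

Fix $E\in J_0$. Choose a small constant $\delta\le1/C_2$ such that, by \eqref{cube}, the interval $[E-\delta/k,E+\delta/k]$ lies in $J_{k,Q(E)}$ and stays away from the endpoints of $J$. In the dispersive case $|J_{k,Q}|\le C/k$, because $J$ is good. So in both cases
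\begin{equation}\label{hit}
\mathbb P\bigl(|E_{k,Q(E)}-E|\le\delta/k\bigr)\ge c\rho_k.
\end{equation}

\emph{Step 3: linearization.} Let $m=(k_1+1)^2$. For $|y|=m$, apply Lemma \ref{product} to $P_y$, grouping the factors with $k^2\le|x|<(k+1)^2$ into the $k$th block. We may take $\vartheta=C\theta$. The resulting numbers $D_k(y)$ are at most $C(k\eps_k)^2$, and they depend only on the path up to the end of the $k$th block.

Given the ancestor of $y$ in generation $k^2$, the $\nu_E$-average of $D_k(y)$ is at most $C\beta_k$. In the dispersive case this is the bound just stated. In the rigid case it follows from Lemma \ref{decay}, since for $x,x'\in\cB_{k,Q}$,
\[
\E\,W(x)W(x')=\tfrac12\eps_k^2\int_J\chi\cos(\varphi_x-\varphi_{x'})\,dE'.
\]
Averaging over one block at a time, starting with the last, we get for any fixed $C'$
\begin{equation}\label{expmom}
\sum_y\nu_E(y)e^{C'D(y)}\le\prod_k(1+C\beta_k)\le1+C\theta^2.
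\end{equation}

Since $|A_y|\ge1$, both $|B_y|^2$ and $|B_y/\ol{A_y}-B_y|$ are at most $\|P_y-1\|^2$. Also, $De^{CD}\le e^{(C+1)D}-1$. Combining Lemmas \ref{convex} and \ref{product} with \eqref{expmom}, we find
\begin{equation}\label{lin}
\E|w_o-Z|\le C\theta^2,
\end{equation}
where
\[
Z=\sum_kZ_k,\qquad Z_k=\frac i2\sum_{k^2\le|x|<(k+1)^2}\nu_E(x)\,e^{i\varphi_x(E)}\,t_x.
\]
Here $Z_k$ is the $\nu_E$-average of the upper right entry of $L_k$. The $Z_k$ are independent and have mean zero. They satisfy $|Z_k|\le C\theta$ and, by the bound on the average of $D_k$, also $\E|Z_k|^2\le C\beta_k$.

\emph{Step 4: the size of the linear term.} We have $Z_k=\sum_Q(F_Qe^{i\omega_{k,Q}}+F_Q'e^{-i\omega_{k,Q}})$, where $F_Q$ and $F_Q'$ do not depend on the $\omega$'s and
\[
F_Q=\frac{i\eps_k}4\sum_{x\in\cB_{k,Q}}\frac{\nu_E(x)}{\im s_x}\,e^{i(\varphi_x(E)-\varphi_x(E_{k,Q}))}.
\]
By orthogonality, $\E|Z_k|^2\ge\E|F_{Q(E)}|^2$. On the event in \eqref{hit}, any two phases in $F_{Q(E)}$ differ by at most $1$, by \eqref{phase}. Then \eqref{cube} gives $|F_{Q(E)}|\ge ck\eps_k$. Hence $\E|Z_k|^2\ge c\beta_k$.

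It follows that $\E|Z|^2\ge c\theta^2$, while
\[
\E|Z|^4\le C\Bigl(\sum\E|Z_k|^2\Bigr)^2+C\theta^2\sum\E|Z_k|^2\le C\theta^4.
\]
By H\"older's inequality, $\E|Z|\ge(\E|Z|^2)^{3/2}(\E|Z|^4)^{-1/2}\ge c\theta$. Now \eqref{lin} gives $\E|w_o|\ge c\theta-C\theta^2$, and it remains to fix $\theta$ small.
\end{proof}

\section{Rigid and Dispersive Bands}

In this section $V=0$. In both parts of Theorem \ref{class}, rigidity forces certain analytic functions to have constant modulus on $I$. Their complex conjugates then continue to $\C_+$, where they can be examined near infinity.

\subsection{Trees with a Loop at Every Label}

\begin{proof}[Proof of Theorem \ref{class}$(i)$]
If $b_j$ and $\sum_{\cE_j}a_e^2$ are independent of $j$, then all $g_j$ coincide. So each $p_e=a_e^2/\sum_{e'\in\cE_j}a_{e'}^2$ is constant.

Conversely, let $I$ be rigid. Applying \eqref{p} to the loop at $j$ shows that $|g_j|$ is a constant $r_j$ on $I$. Applying it to the other edges shows that the functions $\im g_j$ are proportional on $I$. On $I$ we have
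\[
f_j:=1/g_j-g_j/r_j^2=-2ir_j^{-2}\im g_j,
\]
so the $f_j$ are proportional throughout $\C_+$. Since $f_j=-z+b_j+O(1/z)$, they all equal one function $f$, and $b_j=b$ for all $j$. Thus $\im g_j/r_j^2$ is independent of $j$, and $\sum p_e=1$ becomes
\begin{equation}\label{one}
\sum_{e\in\cE_j}a_e^2r_{t(e)}^2=1.
\end{equation}

By \eqref{rec},
\begin{equation}\label{indep}
r_j^{-2}g_j+\sum_{e\in\cE_j}a_e^2g_{t(e)}=b-z-f\qquad\text{for every }j.
\end{equation}
Solving the quadratic equation for $g_j$ near infinity gives
\[
g_j=\sum_{n\ge0}(-1)^n\mathrm{Cat}_n\,r_j^{-2n}f^{-2n-1},
\]
where $\mathrm{Cat}_n$ are the Catalan numbers. So $g_j$ depends only on $r_j$, and the functions belonging to distinct values of $r_j$ are linearly independent. By \eqref{indep}, for each value $r$ taken by the $r_j$, the number
\[
m_r=\mathbf 1_{\{r_j=r\}}+r^2\sum_{e\in\cE_j,\ r_{t(e)}=r}a_e^2
\]
is independent of $j$. Choosing $j$ with $r_j=r$ and using the loop at $j$, we see that $m_r>1$. On the other hand, $\sum_rm_r=2$ by \eqref{one}. So there is only one value $r$, and \eqref{one} gives $\sum_{\cE_j}a_e^2=r^{-2}$ for all $j$.
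\end{proof}

\subsection{Periodic Jacobi Matrices}

\begin{proof}[Proof of Theorem \ref{class}$(ii)$]
For neighbors $u\sim v$, delete the edge $uv$ and let $g_{uv}$ be the diagonal Green's function at $v$ of the half containing $v$. These are the functions $g_j$. Put $Z_{uv}=a_{uv}^2g_{uv}g_{vu}$ and $q_u=d_u-1$. We have
\[
1/G_u=b_u-z-\sum_{w\sim u}a_{uw}^2g_{uw}=1/g_{vu}-a_{uv}^2g_{uv}.
\]
This gives $G_u=g_{vu}/(1-Z_{uv})$ and
\[
(b_u-z)G_u=\Phi_u:=1+\sum_{w\sim u}\frac{Z_{uw}}{1-Z_{uw}}.
\]
Therefore
\begin{equation}\label{Z}
(z-b_u)(z-b_v)\frac{Z_{uv}}{(1-Z_{uv})^2}=a_{uv}^2\Phi_u\Phi_v.
\end{equation}

Let $I$ be rigid, and put $h_{uv}=a_{uv}^2\im g_{uv}$. Since $d_u\ge3$, any two edges leaving $u$ can follow a common incoming edge. By \eqref{p}, the ratios $h_{uv}/h_{uw}$ are then constant on $I$. Hence so is
\[
|Z_{uv}|^2=\frac{h_{uv}}{\sum_{w\sim u,\,w\ne v}h_{uw}}\cdot\frac{h_{vu}}{\sum_{w\sim v,\,w\ne u}h_{vw}}=:r_{uv}^2.
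\]
Let $Y_{uv}=Z_{uv}/r_{uv}^2$, so that $\ol{Z_{uv}}=1/Y_{uv}$ on $I$. Conjugating \eqref{Z} on $I$ and continuing to $\C_+$, we obtain
\begin{equation}\label{Y}
(z-b_u)(z-b_v)\frac{Y_{uv}}{(1-Y_{uv})^2}=a_{uv}^2\Psi_u\Psi_v,\qquad
\Psi_u=q_u+\sum_{w\sim u}\frac{Y_{uw}}{1-Y_{uw}}.
\end{equation}

At infinity,
\[
Z_{uv}=a_{uv}^2\bigl(z^{-2}+(b_u+b_v)z^{-3}\bigr)+O(z^{-4}).
\]
The leading order of \eqref{Y} gives $Y_{uv}=q_uq_vZ_{uv}$. Dividing \eqref{Y} by \eqref{Z} then gives
\[
2(q_uq_v-1)Z_{uv}=\sum_{w\sim u}(q_w-1)Z_{uw}+\sum_{w\sim v}(q_w-1)Z_{vw}+O(z^{-4}).
\]
In terms of $K_{uv}=(d_u-2)(d_v-2)Z_{uv}$, this reads
\[
\frac1{d_u-2}\sum_{w\sim u}(K_{uw}-K_{uv})+\frac1{d_v-2}\sum_{w\sim v}(K_{vw}-K_{uv})=O(z^{-4}).
\]
The coefficients of $z^{-2}$ and $z^{-3}$ in $K_{uv}$ are real and take finitely many values. By the maximum principle, each is independent of the edge. They are $a_{uv}^2(d_u-2)(d_v-2)$ and its product with $b_u+b_v$, which proves the claim.
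\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} A.~Avila and D.~Damanik, \emph{Generic singular spectrum for ergodic Schr\"odinger operators}, Duke Math. J. \textbf{130} (2005), 393--400.

\bibitem{ABS} N.~Avni, J.~Breuer and B.~Simon, \emph{Periodic Jacobi matrices on trees}, Adv. Math. \textbf{370} (2020), 107241.

\bibitem{BF} J.~Breuer and R.~L.~Frank, \emph{Singular spectrum for radial trees}, Rev. Math. Phys. \textbf{21} (2009), 929--945.

\bibitem{DK} P.~Deift and R.~Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. \textbf{203} (1999), 341--347.

\bibitem{Den} S.~A.~Denisov, \emph{On the preservation of absolutely continuous spectrum for Schr\"odinger operators}, J. Funct. Anal. \textbf{231} (2006), 143--156.

\bibitem{FHS} R.~Froese, D.~Hasler and W.~Spitzer, \emph{Absolutely continuous spectrum for the Anderson model on a tree: a geometric proof of Klein's theorem}, Comm. Math. Phys. \textbf{269} (2007), 239--257.

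\bibitem{Ke} M.~Keller, \emph{On the spectral theory of operators on trees}, Ph.D. thesis, Jena, 2010, arXiv:1101.2975.

\bibitem{KLW1} M.~Keller, D.~Lenz and S.~Warzel, \emph{On the spectral theory of trees with finite cone type}, Israel J. Math. \textbf{194} (2013), 107--135; arXiv:1001.3600.

\bibitem{KLW2} M.~Keller, D.~Lenz and S.~Warzel, \emph{Absolutely continuous spectrum for random operators on trees of finite cone type}, J. Anal. Math. \textbf{118} (2012), 363--396.

\bibitem{KS} R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003), 253--321.

\bibitem{KLS} A.~Kiselev, Y.~Last and B.~Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. \textbf{194} (1998), 1--45.

\bibitem{Ku} S.~Kupin, \emph{Absolutely continuous spectrum of a Schr\"odinger operator on a tree}, J. Math. Phys. \textbf{49} (2008), 113506.

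\bibitem{Re} C.~Remling, \emph{The absolutely continuous spectrum of Jacobi matrices}, Ann. of Math. \textbf{174} (2011), 125--171.

\bibitem{Si} B.~Simon, \emph{Operators with singular continuous spectrum: I. General operators}, Ann. of Math. \textbf{141} (1995), 131--145.

\end{thebibliography}

\end{document}
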